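\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\Large Newton Polygons of Hyperelliptic Curves from Isotropic Flags and Trees of Elliptic Curves}
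\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open problem to decide which Newton polygons occur for the Jacobians of smooth hyperelliptic curves in characteristic $p$. We solve it in genus $4$ for every odd $p$: all symmetric Newton polygons occur. More generally, in genus $g$ every symmetric polygon of $p$-rank at least $g-4$ occurs, and so does every one of $p$-rank at least $g-5$ if $g\geq6$, or of $p$-rank at least $g-6$ if $g\geq8$. In each case the Newton stratum of the hyperelliptic locus has a component of the expected dimension. The curves are obtained by intersecting the hyperelliptic locus, near a tree of elliptic curves, with a single smooth branch of the supersingular locus. The required transversality reduces to a linear problem for the Laplacian of a weighted graph.
\end{abstract}

\section{Introduction}

We begin with the results, the notation and one fact of linear algebra on which the proofs rest.

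Let $p$ be an odd prime and $k=\overline\FF_p$. Denote by $\A_g$ the moduli stack of principally polarized abelian varieties of dimension $g$ over $k$, by $\M_g$ that of smooth curves, and by $\Hy_g$ that of smooth hyperelliptic curves. Thus $\dim\Hy_g=2g-1$. For a symmetric Newton polygon $\nu$ of height $2g$, let $c(\nu)$ be the codimension of its stratum in $\A_g$. We write $\ord$ for the polygon with slopes $0,1$, and $\sigma_h$ for the supersingular polygon of height $2h$. The $p$-rank of $\nu$ is the multiplicity of the slope $0$. By the dimension formulae of \cite{LO,OortStrata}, the strata are equidimensional, $c(\nu')>c(\nu)$ whenever $\nu'\neq\nu$ lies on or above $\nu$, and
\begin{equation}\label{codim}
c(\ord\oplus\,\nu)=c(\nu)\ ,\qquad c_h:=c(\sigma_h)=\left\lfloor (h+1)^2/4\right\rfloor .
\end{equation}

The question of which strata meet $\M_g$ or $\Hy_g$ is surveyed in \cite{PriesSurvey}. Few of the known results hold for all $p$. Every $p$-rank occurs on $\Hy_g$ \cite{GP}, and generic polygons of $p$-rank strata are studied in \cite{AP}. Oort proved that the supersingular locus of $\Hy_3$ has dimension one \cite{OortHyp}. In genus $4$, Kudo, Harashita and Senda found supersingular curves in every characteristic \cite{KHS}, and Pries showed that all polygons occur on $\M_4$ \cite{Pries}. Very recently, supersingular hyperelliptic curves of genus $4$ have been constructed in every odd characteristic as generalized Howe curves \cite{Howe}. The existence of a supersingular point does not by itself give the intermediate polygons, since the supersingular locus could have excess dimension there.

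We will show that, for
\begin{equation}\label{range}
h=4,\ g\geq4\ ,\qquad h=5,\ g\geq6\ ,\qquad h=6,\ g\geq8\ ,
\end{equation}
every symmetric polygon $\nu$ of height $2g$ and $p$-rank at least $g-h$ occurs on $\Hy_g$, and that its stratum has a component of codimension $c(\nu)$ (Theorem \ref{main}). This gives the complete answer in genus $4$. The problem for arbitrary polygons in higher genus is not settled here, see Remark \ref{limits}.

The usual obstacle to a proof by degeneration is that the supersingular locus meets the boundary of the moduli space in excess dimension. We avoid it by using only one formal branch of that locus. In Section 2 we attach to an isotropic flag a smooth branch, and compute its tangent space. In Section 3 we expand the period map near a tree of elliptic curves and intersect it with this branch.

Let $V=\FF_{p^2}^h$, with the Hermitian form $\langle x,y\rangle=\sum_ix_iy_i^p$. A complete flag $V_\bullet$, with $\dim V_i=i$, is called \emph{isotropic} if $V_{h-i}=V_i^\perp$ for all $i$. We identify symmetric $h\times h$ matrices over $k$ with bilinear forms on $V\otimes_{\FF_{p^2}}k=k^h$, and set
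\begin{equation}\label{wdef}
\w(V_\bullet):=\{Z\mid Z(V_i,V_{h+1-i})=0,\ i=1,\ldots,h\}\ .
\end{equation}
In a basis adapted to the flag, \eqref{wdef} requires the vanishing of the entries with $i+j\leq h+1$. Hence $\w(V_\bullet)$ has codimension $c_h$. For a graph $\Gamma$ with vertices $1,\ldots,h$, let $S_\Gamma$ be the space of symmetric matrices with $Z_{ij}=0$ unless $i=j$ or $ij$ is an edge. We use the three graphs with edge sets
\begin{gather*}
\Gamma_4=\{12,23,34\}\ ,\qquad \Gamma_5=\{12,13,23,14,45\}\ ,\\
\Gamma_6=\{12,13,23,45,46,56,15\}\ .
\end{gather*}
In all three cases $\dim S_{\Gamma_h}=c_h+1$.

\begin{proposition}\label{linear}
For $h=4,5,6$ and every odd $p$ there is an isotropic flag such that $\w(V_\bullet)\cap S_{\Gamma_h}$ is a line, spanned by a matrix $Z^0$ of rank $h-1$ with $Z^0_{ij}\neq0$ for every edge $ij$.
\end{proposition}

\noindent{\sl Proof.} The statement is unaffected by rescaling the coordinates. Since the norm $\FF_{p^2}^\times\to\FF_p^\times$ is onto, we may use any form $\sum_in_ix_iy_i^p$ with $n_i\in\FF_p^\times$. Put $\one=(1,\ldots,1)$. We take $V_1$ spanned by $\one$, $V_2$ spanned by $\one,\xi$ and, for $h=5,6$, $V_3$ spanned by $\one,\xi,\eta$. For the data below one checks at once that $V_2$ is totally isotropic, that $V_3=V_2^\perp$ if $h=5$, and that $V_3$ is totally isotropic if $h=6$. Thus they determine an isotropic flag.

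For $Z\in S_{\Gamma_h}$, the condition $i=1$ in \eqref{wdef} says that $Z$ is a weighted Laplacian,
$$Z(x,y)=\sum_{ij\in\Gamma_h}s_{ij}(x_i-x_j)(y_i-y_j)\ .$$
The condition $i=2$ then says that, for some $\kappa\in k$,
\begin{equation}\label{flow}
\sum_js_{ij}(\xi_i-\xi_j)=\kappa\, n_i\ ,\qquad i=1,\ldots,h\ .
\end{equation}
There is no other condition for $h=4$. For $h=5$ there remains $Z(\eta,\eta)=0$, and for $h=6$ there remains $Z(\eta,V_2^\perp)=0$.

For $h=4$ take $n=(1,1,-1,-1)$ and $\xi=(0,1,0,1)$. Then \eqref{flow} gives
$$(s_{12},s_{23},s_{34})=\kappa\,(-1,2,-1)\ .$$

For $h=5$ and $p\geq5$ take
$$n=(1,-1,1,-3,2)\ ,\quad\xi=(0,3,2,1,2)\ ,\quad\eta=(0,0,2,0,-1)\ .$$
The equations are $s_{45}=2\kappa$, $s_{14}-s_{45}=-3\kappa$, $2s_{13}-s_{23}=\kappa$, $3s_{12}+s_{23}=-\kappa$ and $4(s_{13}+s_{23})+s_{45}=0$. Hence
$$(s_{12},s_{13},s_{23},s_{14},s_{45})=\kappa\,(-\tfrac19,\tfrac16,-\tfrac23,-1,2)\ .$$

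For $h=5$ and $p=3$ let $\epsilon\in\FF_9$ satisfy $\epsilon^2=-1$, and take
$$n=(1,-1,1,1,1)\ ,\quad\xi=(1,\epsilon,-\epsilon,-1,-\epsilon)\ ,\quad\eta=(0,0,1,0,-1)\ .$$
The equations are $(1-\epsilon)s_{45}=\kappa$, $s_{14}-(1-\epsilon)s_{45}=\kappa$, $\epsilon s_{23}-(1+\epsilon)s_{13}=\kappa$, $(\epsilon-1)s_{12}-\epsilon s_{23}=-\kappa$ and $s_{13}+s_{23}+s_{45}=0$. Hence
$$(s_{12},s_{13},s_{23},s_{14},s_{45})=\kappa\,(1,\epsilon,1,-1,-1-\epsilon)\ .$$

For $h=6$ take
$$n=(1,1,2,-1,-1,-2)\ ,\quad\xi=(1,-1,0,1,-1,0)\ ,\quad\eta=(0,0,1,0,0,1)\ .$$
The last condition means that the vector
$$Z\eta=(-s_{13},\,-s_{23},\,s_{13}+s_{23},\,-s_{46},\,-s_{56},\,s_{46}+s_{56})$$
has entries $n_i(\alpha+\beta\xi_i)$ for some $\alpha,\beta\in k$. This forces $\alpha=0$ and $s_{23}=s_{46}=-s_{13}=-s_{56}=\beta$. Now \eqref{flow} gives $\beta=\kappa$ and
$$(s_{12},s_{13},s_{23},s_{45},s_{46},s_{56},s_{15})=\kappa\,(-1,-1,1,-1,1,-1,2)\ .$$

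In every case the solutions form a line, and all the weights are nonzero for $\kappa=1$. The form induced on $k^h/k\one$ is the orthogonal sum of a form of rank one for each edge outside the triangles, and of a binary form for each triangle. A triangle with weights $s,s',s''$ has discriminant $ss'+s's''+s''s$. Its value is $-1/18$ or $1-\epsilon$ for $h=5$, and $-1$ for both triangles for $h=6$. So the rank is $h-1$. \hfill$\square$

\section{Smooth branches of the supersingular locus from isotropic flags}

Let $\EE$ be the principally polarized $p$-divisible group of a supersingular elliptic curve over $k$. It is unique up to isomorphism. Over a complete local $k$-algebra we do not distinguish between $p$-divisible groups on the spectrum and on the formal spectrum. Let
$$\D_h=\Spec k[[Z_{ij}]]\ ,\qquad Z_{ij}=Z_{ji}\ ,\quad 1\leq i,j\leq h\ ,$$
be the universal deformation space of $\EE^h$ with the product polarization, in the coordinates given by the theory of displays \cite{Norman,NO}. They have the following properties.

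\begin{itemize}
\item[(i)] The Hasse-Witt matrix of the universal group is $Z$. In particular, the $a$-number at a point of $\D_h$ is the corank of $Z$.
\item[(ii)] For a partition $\{1,\ldots,h\}=I\sqcup J$, the products of a deformation of $\EE^I$ and one of $\EE^J$ form the subscheme $Z_{ij}=0$, $i\in I$, $j\in J$.
\item[(iii)] Identify the Hodge filtration in the covariant Dieudonn\'e module of $\EE^h$ modulo $p$ with $k^h$, factor by factor. By Grothendieck-Messing theory \cite{Messing}, first order deformations correspond to its Lagrangian liftings, that is to symmetric bilinear forms on $k^h$. The matrix of this form is, up to sign, the first order value of $Z$.
\end{itemize}

For a symmetric polygon $\mu$ of height $2h$, let $N_\mu\subset\D_h$ be the reduced closed subscheme where the Newton polygon lies on or above $\mu$. The following result is due to Oort \cite[\S3]{OortCH}.

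\begin{theorem}\label{oort}
At every supersingular point of $\D_h$ with $a$-number one, each $N_\mu$ is regular of codimension $c(\mu)$.
\end{theorem}

\noindent Oort proves the formal smoothness of the closed strata in the deformation space of a principally polarized formal group with $a$-number one. The form given above follows, since by the Serre-Tate theorem $\D_h$ is a completion of an \'etale chart of $\A_h$, and completion is a regular morphism.

The global components of the supersingular locus were described by Li and Oort \cite{LO}. We need instead a description of some of its branches at the origin of $\D_h$. We obtain it by iterating the loci where a homomorphism lifts, in the manner of the special cycles of Kudla and Rapoport \cite{KR}.

\begin{proposition}\label{branch}
For every isotropic flag $V_\bullet$ there is a formally smooth closed subscheme $W\subset N_{\sigma_h}$ whose tangent space at the origin is $\w(V_\bullet)$. In particular $W$ is an irreducible component of $N_{\sigma_h}$.
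\end{proposition}

\noindent{\sl Proof.} We use induction on $h$. For $h=0,1$ take the closed point. Let $h\geq2$.

The maximal quaternion order $\End(\EE)$ contains the ring $\ZZ_{p^2}$ of Witt vectors of $\FF_{p^2}$, and the Rosati involution $\dagger$ induces the conjugation on it. We choose the embedding so that $\ZZ_{p^2}$ acts on the Hodge line of $\EE$ by reduction to $\FF_{p^2}\subset k$. A vector $v\in\ZZ_{p^2}^h$ is then a homomorphism $\EE\to\EE^h$, with $v^\dagger v=\sum_i\bar v_iv_i$. By Hensel's lemma we can lift a generator of $V_1$ to a vector $v$ with $v^\dagger v=0$. On Hodge filtrations, $v$ has image $V_1\otimes k$ and $v^\dagger$ has kernel $V_{h-1}\otimes k$.

Let $G$ be the universal group on $\D_h$. The locus $Y\subset\D_h$ where $v$ lifts to a homomorphism from the constant group $\EE$ to $G$ is a closed subscheme \cite[Prop.~2.9]{RZ}. Let $\mathfrak a$ be its ideal and $\m$ the maximal ideal. Over the square zero thickening of $Y$ defined by $\m\mathfrak a$, the obstruction to lifting $v$ is a map from the Hodge line of $\EE$ to the Lie algebra of $G$, which has rank $h$. So $\mathfrak a/\m\mathfrak a$, and therefore $\mathfrak a$, has $h$ generators. By (iii) the tangent space of $Y$ is
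$$\{Z\mid Z(V_1,V_h)=0\}\ ,$$
which has codimension $h$. It follows that $Y$ is formally smooth.

Since $v$ has a unit coordinate, it is a closed immersion on the special fibre. By Nakayama's lemma it is a closed immersion over $Y$, and dually $v^\dagger:G\to\EE$ is an epimorphism. By rigidity $v^\dagger v=0$ over $Y$. Hence
$$G':=\ker(v^\dagger)/v(\EE)$$
is a principally polarized $p$-divisible group over $Y$. The unimodular Hermitian $\ZZ_{p^2}$-lattice $v^\perp/v$ has an orthonormal basis. Such a basis identifies the special fibre of $G'$ with $\EE^{h-2}$, and the associated Hermitian space with $V_{h-1}/V_1$.

We thus get a classifying morphism $Y\to\D_{h-2}$. The Hodge filtration of $G'$ is induced by that of $G$, so the differential of this morphism sends $Z$ to the form it induces on $(V_{h-1}/V_1)\otimes k$. This map is onto, and the morphism is formally smooth.

Let $W'\subset\D_{h-2}$ correspond, by induction, to the isotropic flag $V_i/V_1$, $1\leq i\leq h-1$, and let $W$ be its inverse image in $Y$. Then $W$ is formally smooth with tangent space \eqref{wdef}. At each point of $W$ the group $G$ has a filtration with the supersingular quotients $\EE$, $G'$, $\EE$, so it is supersingular. The last assertion holds because $W$ has codimension $c_h$. \hfill$\square$

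\section{Trees of elliptic curves and the hyperelliptic Newton strata}

Let $T$ be a tree with $g$ vertices, each of valence at most four. Choose an elliptic curve $E_v$ for each vertex, and glue these curves along the edges at distinct $2$-torsion points. The result is a stable curve $X$ of compact type, with an involution $\iota$ equal to $-1$ on each component. Over the complex numbers, the leading terms of the period matrix near such trees go back to Poincar\'e and Fay, see \cite{SB}. We need an analogue for $p$-divisible groups in which some components are ordinary.

Since $p$ is odd, the deformation space $\Spec R$ of $(X,\iota)$ is the formally smooth fixed locus of $\iota$ in the deformation space of $X$. The involution fixes the smoothing parameter $t_e$ of each node and the modulus $b_v$ of each component, and acts by $-1$ on the parameters for the relative positions of the nodes. Therefore
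$$R=k[[b_v,t_e]]\ ,\qquad\dim R=2g-1\ .$$
This is the completed local ring at $X$ of the stack $\overline\Hy_g$ of stable hyperelliptic curves. The curve is smooth exactly where all the $t_e$ are nonzero.

Suppose that $E_1,\ldots,E_h$ are supersingular and the other components ordinary. Let $G$ be the $p$-divisible group of the Jacobian over $R$. As $R$ is complete, $G$ has a canonical filtration $G^m\subset G^0\subset G$, with $G^m$ multiplicative and $G/G^0$ \'etale, both of height $g-h$. The quotient
$$\G:=G^0/G^m$$
is a principally polarized deformation of $\EE^h$. It defines a morphism $\rho:\Spec R\to\D_h$, and we write again $Z_{ij}$ for $\rho^*Z_{ij}\in R$. If $\G$ has polygon $\mu$ at a point, then the Jacobian has polygon $\ord^{g-h}\oplus\,\mu$ there. Moreover, the Hasse-Witt matrices of $G$ and $\G$ have isomorphic cokernels, because that of $G^m$ is invertible.

\begin{lemma}\label{period}
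For a general choice of the ordinary components the following holds.
\begin{itemize}
\item[(a)] The elements $Z_{11},\ldots,Z_{hh}$ can be taken as the coordinates $b_1,\ldots,b_h$.
\item[(b)] For $i\neq j$ we have $Z_{ij}=u_{ij}\prod_et_e$ with $u_{ij}\in R$, where $e$ runs over the path from $i$ to $j$ in $T$.
\item[(c)] The element $u_{ij}$ is a unit if $i$ and $j$ are adjacent in $T$.
\item[(d)] The element $u_{ij}$ is a unit if $i$ and $j$ have a common ordinary neighbour.
\end{itemize}
\end{lemma}

\noindent{\sl Proof.} Where all $t_e$ vanish, $\G$ is the product of the $p$-divisible groups of the universal deformations of $E_1,\ldots,E_h$. So (a) follows from the Serre-Tate theorem.

On the divisor $t_e=0$ the Jacobian, and with it $\G$, is the product of the two factors belonging to the two sides of $e$. By (ii), $t_e$ divides $Z_{ij}$ if $e$ separates $i$ from $j$. This gives (b).

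For (c) we set the other smoothing parameters equal to zero, which reduces us to $g=2$. In genus two the Torelli morphism from the stack of curves of compact type to $\A_2$ is an isomorphism. Hence $Z_{11},Z_{22},Z_{12}$ generate the maximal ideal of $R$, and $u_{12}$ is a unit.

For (d) we reduce in the same way to a chain $E_1\cup E\cup E_2$ of genus three, with smoothing parameters $t,t'$. Let $E$ vary in the Legendre family, with its two marked $2$-torsion points. The chains then trace an irreducible curve in $\overline\Hy_3$, along which the boundary divisor has equation $tt'=0$. Let $\mathcal F$ be the ideal sheaf generated by the $2\times2$ minors of the Hasse-Witt matrix of the Jacobian.

Consider first a point of this curve where $E=E_3$ is supersingular. There the Hasse-Witt matrix is the $3\times3$ matrix $Z$. By (b) and (c), and since $Z_{33}$ lies in the maximal ideal,
$$Z_{13}Z_{32}-Z_{33}Z_{12}=tt'\cdot(\text{unit})\ .$$
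So $\mathcal F$ contains the ideal of the boundary at this point. This is an open condition, and therefore it holds for all but finitely many $E$.

Take such an ordinary $E$. By the remark on cokernels preceding the lemma, $\mathcal F$ is now generated by the entries of the $2\times2$ Hasse-Witt matrix of $\G$. Thus
$$tt'\in(Z_{11},\,Z_{22},\,u_{12}\,tt')\ .$$
By (a), the ring $R/(Z_{11},Z_{22})$ is a domain in which $tt'\neq0$. It follows that $u_{12}$ is a unit. \hfill$\square$

\begin{definition}\label{tree}
Let $h,g$ be as in \eqref{range}. Place supersingular curves at the vertices of $\Gamma_h$. For each triangle of $\Gamma_h$, delete its edges and join its three vertices to a new ordinary vertex. This gives a tree with $4$, $6$ or $8$ vertices for $h=4,5,6$ respectively. Attach a chain of ordinary vertices to the vertex $1$, so as to have $g$ vertices in all. We denote the resulting tree by $T_{h,g}$.
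\end{definition}

From now on $T=T_{h,g}$, with general ordinary components. Let $V_\bullet$ and $Z^0$ be as in Proposition \ref{linear}, and let $W$ be the branch given by Proposition \ref{branch}. Put $c=c_h$, and choose generators $f_1,\ldots,f_c$ of the ideal of $W$.

\begin{proposition}\label{transverse}
There is a prime $\mathfrak q\subset R$ at which the curve is smooth and $\G$ is supersingular of $a$-number one, such that $\rho^*f_1,\ldots,\rho^*f_c$ form a regular system of parameters of $R_{\mathfrak q}$.
\end{proposition}

\noindent{\sl Proof.} The linear parts $\ell_1,\ldots,\ell_c$ of $f_1,\ldots,f_c$ define $\w(V_\bullet)$. Use the coordinates of Lemma \ref{period}(a), and substitute
$$Z_{ii}=\tau^2x_i\ ,\qquad
t_e=\begin{cases}
\tau^2y_e&\text{if $e$ joins two supersingular vertices,}\\
\tau y_e&\text{if $e$ is one of the edges replacing a triangle,}\\
\tau&\text{for the edges added with the last chain.}
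\end{cases}$$
Set $b_v=0$ at the ordinary vertices. There are $c+1$ variables $x_i,y_e$.

If $i\neq j$ are not adjacent in $\Gamma_h$, their path in $T$ passes through a third supersingular vertex, so $Z_{ij}$ becomes divisible by $\tau^4$. Lemma \ref{period} therefore gives, over $k[x,y][[\tau]]$,
\begin{equation}\label{expansion}
Z=\tau^2\bigl(\Phi(x,y)+O(\tau)\bigr)\ ,\qquad\Phi(x,y)\in S_{\Gamma_h}\ .
\end{equation}
Here $\Phi_{ii}=x_i$. For an edge $ij$ of $\Gamma_h$, the entry $\Phi_{ij}$ is the nonzero constant $u_{ij}(0)$ times the product of the $y_e$ along the path from $i$ to $j$.

On a triangle this is, up to constants, the map
$$(y_1,y_2,y_3)\mapsto(y_1y_2,y_1y_3,y_2y_3)\ ,$$
an isogeny of degree two of the three-dimensional torus. Since $p$ is odd, $\Phi$ maps the open set where all $y_e\neq0$ in an \'etale way onto the set of matrices in $S_{\Gamma_h}$ with nonzero entries on all edges. Choose $(x^0,y^0)$ in this open set with $\Phi(x^0,y^0)=Z^0$.

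Each $\Gamma_h$ has an edge $e_0=ij$ which lies in no triangle. Fix $y_{e_0}=y^0_{e_0}$. The other $c$ variables are then \'etale coordinates on the affine hyperplane $Z_{ij}=Z^0_{ij}$ of $S_{\Gamma_h}$. By Proposition \ref{linear}, the kernel of $(\ell_1,\ldots,\ell_c)$ on $S_{\Gamma_h}$ is the line $kZ^0$, which is transverse to this hyperplane. Hence, modulo $\tau$, the $c$ equations
$$\tau^{-2}f_\alpha(Z)=\ell_\alpha(\Phi(x,y))+O(\tau)=0$$
in these $c$ variables have the solution $(x^0,y^0)$, with invertible Jacobian matrix. By Hensel's lemma this solution lifts to $k[[\tau]]$.

We obtain a homomorphism $R\to k[[\tau]]$, whose kernel $\mathfrak p$ contains all the $\rho^*f_\alpha$ and none of the $t_e$. By \eqref{expansion} and Proposition \ref{linear}, the matrix $Z$ has rank at least $h-1$ at $\mathfrak p$. Up to powers of $\tau$ in its columns, the Jacobian matrix just used is a square submatrix of the Jacobian matrix of the $\rho^*f_\alpha$ in the coordinates of $R$. So the latter has rank $c$ at $\mathfrak p$, and the $\rho^*f_\alpha$ are part of a regular system of parameters of $R_{\mathfrak p}$.

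Let $\mathfrak q\subset\mathfrak p$ correspond to the prime that they generate in $R_{\mathfrak p}$. They form a regular system of parameters of $R_{\mathfrak q}$. The conditions $t_e\neq0$ and ${\rm rank}\,Z\geq h-1$ are open, so they hold at $\mathfrak q$. Finally $\rho(\mathfrak q)\in W$, so that $\G$ is supersingular at $\mathfrak q$ and its $a$-number is exactly one. \hfill$\square$

\begin{theorem}\label{main}
Let $p$ be odd and let $h,g$ be as in \eqref{range}. Every symmetric Newton polygon $\nu$ of height $2g$ and $p$-rank at least $g-h$ is the Newton polygon of a smooth hyperelliptic curve of genus $g$ over $\overline\FF_p$. The stratum of $\nu$ in $\Hy_g$ has an irreducible component of dimension $2g-1-c(\nu)$.
\end{theorem}

\noindent{\sl Proof.} Write $\nu=\ord^{g-h}\oplus\,\mu$, with $\mu$ symmetric of height $2h$. Let $\mathfrak q$ be as in Proposition \ref{transverse} and put $z=\rho(\mathfrak q)$. By Theorem \ref{oort}, $N_{\sigma_h}$ is regular at $z$, so it coincides near $z$ with its component $W$. Thus every minimal system of generators of the ideal of $N_{\sigma_h}$ at $z$ pulls back to a regular system of parameters of $R_{\mathfrak q}$.

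The subscheme $N_\mu$ contains $N_{\sigma_h}$ and is also regular at $z$. We can therefore choose these generators so that the first $c(\mu)$ of them define $N_\mu$. It follows that, for every $\mu$, the inverse image of $N_\mu$ in $\Spec R_{\mathfrak q}$ is regular and irreducible of codimension $c(\mu)$. Let $\zeta$ be its generic point. A polygon $\mu'\neq\mu$ on or above $\mu$ has $c(\mu')>c(\mu)$, so $\zeta$ does not map to $N_{\mu'}$. Hence $\G$ has polygon $\mu$ at $\zeta$.

The curve at $\zeta$ is smooth, because it is smooth at $\mathfrak q$, and its Newton polygon is $\nu$. As $\Spec R\to\overline\Hy_g$ is flat, the image of $\zeta$ is the generic point of a component of the stratum of $\nu$ in $\Hy_g$, of codimension $c(\mu)$. By \eqref{codim} this number is $c(\nu)$. Being nonempty and of finite type, the stratum has points over $\overline\FF_p$. \hfill$\square$

\vskip 6pt

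In genus $4$ there is no restriction on the $p$-rank, and we get the following.

\begin{theorem}\label{four}
In every odd characteristic, all symmetric Newton polygons of height $8$ occur on $\Hy_4$. The three strata of $p$-rank zero, with sets of slopes
$$\{\tfrac14,\tfrac34\}\ ,\qquad\{\tfrac13,\tfrac12,\tfrac23\}\ ,\qquad\{\tfrac12\}\ ,$$
have components of dimension $3$, $2$ and $1$ respectively, whose general members have $a$-number one.
\end{theorem}

\noindent{\sl Proof.} Apply Theorem \ref{main} with $h=g=4$. The three polygons have $c(\nu)=4,5,6$. The points $\zeta$ in its proof specialize to $\mathfrak q$, so their $a$-number is at most one, and it is not zero since the $p$-rank is zero. \hfill$\square$

\begin{remark}
A non-hyperelliptic involution of a hyperelliptic curve of genus $4$ splits the $p$-divisible group of its Jacobian into two nonzero factors. If the curve is supersingular, its $a$-number is then at least two. So the general supersingular curves of Theorem \ref{four} have no such involution, and they differ from the generalized Howe curves of \cite{Howe}.
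\end{remark}

\begin{remark}\label{limits}
The stratum of $\ord^{g-h}\oplus\,\sigma_h$ in $\Hy_g$ has expected dimension $2g-1-c_h$. For $h=4$ and $h=5$, the range \eqref{range} is exactly the range in which this number is positive. For $h=6$ it is positive also for $g=7$, a case that we do not treat. We do not decide either whether $\Hy_5$ contains a supersingular curve for every odd $p$; there the expected dimension is zero.
\end{remark}

\end{document}
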